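\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Total weighted completion time on related machines: \\
A simple efficient approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein and Levin proved that minimizing the total weighted completion
time of jobs with release dates on {\it uniformly related machines}
admits an efficient polynomial time approximation scheme (EPTAS). We
give a short and self-contained proof of this theorem. Our scheme does
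not round the sizes or the weights of the jobs, does not consider their
densities, and calls no subroutines other than linear programming and
bipartite matching. Its running time is $2^{\mathrm{poly}(1/\eps)}$
times a polynomial in the length of the input.
\end{abstract}

\section{Introduction}

The subject of this paper is non-preemptive scheduling on uniformly
related machines. The input lists $n$ jobs and $m$ machines. Job $j$ has
a size $p_j>0$, a weight $w_j>0$ and a release date $r_j\geq 0$, the
machines have speeds $s_1\geq s_2\geq\cdots\geq s_m>0$, and all these
numbers are rational. A schedule selects for each job $j$ a machine $i$
and a time interval $[C_j-p_j/s_i,\,C_j)$ that begins at time $r_j$ or
later, so that the intervals on each machine are disjoint. The {\it cost}
of the schedule is $\sum_j w_jC_j$, and its {\it makespan} is
$\max_j C_j$. We wish to minimize the cost, and we denote the minimum by
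$\opt$.

A polynomial time approximation scheme (PTAS) finds, for each fixed
$\eps>0$, a schedule of cost at most $(1+\eps)\opt$ in time polynomial in
the length $N$ of the binary encoding of the input. The scheme is
efficient (an EPTAS) if its running time is $f(1/\eps)\cdot N^{O(1)}$ for
some function $f$, with an exponent that does not depend on $\eps$.
Epstein and Levin \cite{EL14} showed that our problem has an EPTAS. We
give a new proof of their theorem, in the following form.

\begin{theorem}\label{main}
There is a deterministic algorithm that, given $0<\eps\leq 1$, a set of
jobs with release dates, and a set of uniformly related machines, finds a
schedule of cost at most $(1+\eps)\opt$ in time
$2^{\mathrm{poly}(1/\eps)}\cdot N^{O(1)}$.
\end{theorem}

The problem is strongly NP-hard already on one machine \cite{LRB77}, so
the dependence on $1/\eps$ cannot be polynomial unless P=NP. Skutella and
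Woeginger \cite{SW00} found an EPTAS for identical machines without
release dates. In the presence of release dates, Afrati et
al.~\cite{Afrati} gave a PTAS for identical machines, and Chekuri and
Khanna \cite{CK01} gave one for related machines. The paper \cite{EL14}
contains two EPTAS's for related machines, one without release dates and
one with them. These results were later published as \cite{EL25a} and
\cite{EL25b}, and we know of no EPTAS for the general problem other than
that of Epstein and Levin.

Let us recall how the scheme of \cite{EL14} works. It ends with a
mixed-integer linear program (MILP) whose variables count machine
configurations. A configuration records the densities $w_j/p_j$ of its
jobs, and so the input must first be cut into pieces with few release
dates and few densities. Most of the effort goes into this cutting and
into putting the solutions together again. It involves a procedure that
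postpones release dates, two applications of the shifting technique, a
guess that coordinates the pieces on the fastest machines, and two
procedures that move jobs into gaps of other schedules. In our scheme the
weights occur only in the objective function of the MILP, and may be
arbitrary. Therefore only time has to be cut, and the solutions of the
pieces are combined by taking their union.

\paragraph{Paper outline.}
Release dates may be zero, so the case without release dates needs no
separate treatment. In Section \ref{sec:reduction} we reduce the problem
to inputs with a bounded time horizon. We use the shifting technique
\cite{HM85} in the form developed by Sitters \cite{Sit14} and by Sitters
and Yang \cite{SY18}. The latter split the jobs of a single machine
according to their completion times in a linear program. We split them
according to an arbitrary schedule, obtain a better schedule, and repeat.

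In Section \ref{sec:bounded} we solve bounded inputs. The MILP opens
time intervals, called bins, on the machines, and it assigns the jobs to
the bins fractionally. The number $D$ of bin types depends only on
$\eps$. The main observation is that in {\it every} group of about
$D/\eps$ consecutive machines, $D$ machines can be left empty at a small
loss. These machines allow us to round all the numbers of bins upwards,
and then no job is left over. Only the bins of the
$\mathrm{poly}(1/\eps)$ fastest machines have to be guessed.

Several ingredients of that section come from earlier work. Requiring
integrality only for fast machines is the approach of Jansen \cite{Ja10}
and of \cite{EL14}, and the idea of making room on one cheap machine
among the fastest ones appears in \cite{EL14} (the ``pink machine''). Our
groups are obtained by applying the linear grouping of Fernandez de la
Vega and Lueker \cite{FL81} to machines. Geometric time intervals, the
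distinction between short and long jobs, and time stretching are used as
in \cite{Afrati}. Linear programs that assign jobs to reserved slots
appear in \cite{BW12,SW13}. The final rounding is that of Shmoys and
Tardos \cite{ST93}, which was applied to weighted completion times by
Hall et al.~\cite{HSSW97}. We prove everything that we need, except that
linear programs and minimum cost bipartite matchings can be solved in
polynomial time, and that the bipartite matching polytope is integral.

\section{A reduction to bounded inputs}\label{sec:reduction}

Throughout the paper, $k=\lceil 100/\eps\rceil$ and $\del=1/k$. In
particular, $\del\leq\frac1{100}$.

\begin{definition}
A {\it bounded input} is an input together with two rational numbers $R$
and $H$, where $0<R\leq H\leq 3^kR$, such that all release dates are at
least $R$ and some schedule has makespan at most $H$. Its {\it value} is
the minimum cost of a schedule with makespan at most $H$.
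\end{definition}

The next theorem is proved in Section \ref{sec:bounded}. Here we show
that it implies Theorem \ref{main}.

\begin{theorem}\label{bounded}
Given a bounded input of length $N$ and (unknown) value $V$, a schedule
with makespan at most $8H$ and cost at most $(1+11\del)V$ can be found in
time $2^{\mathrm{poly}(k)}\cdot N^{O(1)}$.
\end{theorem}

\subsection{Shifting on the completion times of a given schedule}

Let $\sigma$ be any schedule, and denote its completion times by
$C^\sigma_j$. For a shift $\zeta\in\{0,1,\ldots,k-1\}$, define thresholds
$\Theta_q=3^{\zeta+kq}$ for $q\in\mathbb{Z}$. The input $I_{\zeta,q}$
consists of all the machines and of the jobs $j$ with
$\Theta_q<C^\sigma_j\leq\Theta_{q+1}$. For this input we let
$$R=24\Theta_q \qquad\mbox{and}\qquad H=3\Theta_{q+1},$$
and we replace each release date $r_j$ by $\max\{r_j,R\}$. Inputs without
jobs are ignored, so each shift gives at most $n$ inputs.

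\begin{lemma}\label{shift}
All the inputs $I_{\zeta,q}$ are bounded. For some shift $\zeta$, the sum
of their values is at most $(1+2\del)\opt+36\del\cdot\cost(\sigma)$.
\end{lemma}

\begin{proof}
Fix an optimal schedule, with completion times $C^*_j$. We schedule
$I_{\zeta,q}$ as follows. A job with $C^*_j\leq\Theta_{q+1}$ runs as in
the optimal schedule, delayed by $24\Theta_q$. Every other job runs as in
$\sigma$, delayed by $2\Theta_{q+1}$. Since $24\Theta_q\leq\Theta_{q+1}$,
the jobs of the first kind run within $[24\Theta_q,2\Theta_{q+1})$. The
jobs of the second kind run within $[2\Theta_{q+1},3\Theta_{q+1})$. The
schedule is therefore feasible with makespan at most $H$, and as
$H/R=3^k/8$, the input is bounded.

Now fix a job $j$ and let $\zeta$ vary, where $q$ is always the index of
the input that contains $j$. Call $\zeta$ {\it bad} if
$C^*_j/3<\Theta_{q+1}<C^*_j$. This open interval contains at most one
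power of $3$, so at most one shift is bad. If $j$ is of the first kind,
it completes at time $C^*_j+24\Theta_q$. Otherwise it completes by time
$3\Theta_{q+1}$, which is less than $3C^*_j$, and is at most $C^*_j$
unless $\zeta$ is bad. Over the $k$ shifts, $\Theta_q$ runs through the
$k$ largest powers of $3$ below $C^\sigma_j$, whose sum is at most
$\frac32C^\sigma_j$. Hence the average completion time of $j$ over the
shifts is at most $C^*_j+2\del C^*_j+36\del C^\sigma_j$. Multiply by
$w_j$, sum over the jobs, and choose a shift that is no worse than the
average.
\end{proof}

\subsection{Repeated improvement}

\paragraph{The algorithm.}
Start with a schedule $\sigma$ that runs all jobs on machine $1$, in any
order, each as early as possible. Its cost is at most $\rho\cdot\opt$,
where
$$\rho=\frac{\max_j r_j+\sum_j p_j/s_1}{\min_j p_j/s_1}\ .$$
Perform the following round $\lceil\log_2(\rho/\del)\rceil$ times. For
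each shift $\zeta$, apply Theorem \ref{bounded} to all the inputs
$I_{\zeta,q}$ defined by $\sigma$, and form the union of the resulting
schedules. Take the cheapest of these $k$ unions, and start every job as
early as possible without changing the sequence of jobs on any machine.
The result replaces $\sigma$.

\begin{proof}[Proof of Theorem \ref{main}]
The schedule found for $I_{\zeta,q}$ lies within
$[R,8H)=[24\Theta_q,24\Theta_{q+1})$. For a fixed shift these intervals
are disjoint, so each union is feasible. By Theorem \ref{bounded} and
Lemma \ref{shift}, a round turns $\sigma$ into a schedule $\sigma'$ with
$$\cost(\sigma')\leq(1+11\del)\bigl((1+2\del)\opt
+36\del\cdot\cost(\sigma)\bigr)
\leq(1+14\del)\opt+40\del\cdot\cost(\sigma).$$
Suppose that $\cost(\sigma)\leq(1+90\del+\eta)\opt$ for some $\eta\geq0$.
Since $40\del\leq\frac25$, we get
$$\frac{\cost(\sigma')}{\opt}\leq 1+54\del+\frac25(90\del+\eta)
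\leq 1+90\del+\frac{\eta}{2}\ .$$
Initially we may take $\eta=\rho$, so the final cost is at most
$(1+91\del)\opt\leq(1+\eps)\opt$.

The number of rounds is polynomial in $N$ and $k$, and a round applies
Theorem \ref{bounded} at most $kn$ times. At the beginning of a round,
each completion time is an original release date plus a sum of at most
$n$ processing times. Thus the lengths of all the inputs $I_{\zeta,q}$,
in all rounds, are bounded by one polynomial in $N$ and $k$, and the
bound on the running time follows.
\end{proof}

\section{An EPTAS for bounded inputs}\label{sec:bounded}

We now prove Theorem \ref{bounded}. After changing the unit of time we
have $R=1$, so all release dates are at least $1$, and $1\leq H\leq 3^k$.
Let $\T$ be the set of integer powers of $1+\del$ in $[1,3H]$, and define
the grid
$$G=\{\ell\del^4T \ : \ T\in\T,\ \ell=0,1,\ldots,2k^4\}
\subseteq[0,6H].$$
A {\it bin type} $\beta$ is a non-empty interval $[a_\beta,b_\beta)$ with
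both endpoints in $G$, labeled either {\it private} or {\it shared}. A
{\it bin} is a copy of a bin type that is placed on a machine. A private
bin is meant for one job, and a shared bin is meant for jobs that are
much shorter than the bin. Let $D$ be the number of bin types. We have
$|\T|=O(k^2)$ and $|G|=O(k^6)$, and so $D=O(k^{12})$.

\subsection{Grouping the machines}

\begin{claim}\label{vacate}
Let $d$ be a positive integer. A schedule on $kd$ machines can be
modified so that $d$ of these machines are empty, each completion time
grows by a factor of at most $3$, and the cost grows by a factor of at
most $1+4\del$.
\end{claim}

\begin{proof}
The $2d$ machines that contribute least to the cost contribute at most a
$2\del$ fraction of it. Split them into $d$ pairs. Run all the jobs of a
pair on its faster machine, in the order of their old completion times,
each as early as possible. If $j$ used to complete at time $C_j$, then
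$j$ and the jobs that now precede it are all released by time $C_j$, and
their total processing time is at most $2C_j$. So $j$ completes by time
$3C_j$. The relative increase in the cost is at most $2\cdot2\del$.
\end{proof}

Let $K=kD$. Let $M_0$ consist of the first $kK$ machines, or of all the
machines if $m\leq kK$. Cut the other machines, in order, into groups
$M_1,\ldots,M_h$ of $K$ machines each, where $h\geq0$ and the last group
may be smaller. We define {\it classes} of machines, and give each class
$c$ a {\it quota} $m_c$.
\begin{itemize}
\item Each machine of $M_0$ is a class by itself, with quota $1$.
\item Each group $M_g$ with $1\leq g<h$ is a class, with quota $K-D$.
\end{itemize}
Let $v_c$ be the smallest speed in class $c$. A schedule is {\it reduced}
if it uses only machines that belong to classes, and for each class $c$
it uses at most $m_c$ of its machines and runs them at speed $v_c$.

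\begin{lemma}\label{reduced}
There is a reduced schedule with makespan at most $3H$ and cost at most
$(1+4\del)V$.
\end{lemma}

\begin{proof}
Take a schedule with makespan at most $H$ and cost $V$, and let $S_g$ be
its part on $M_g$. If $h=0$, the schedule is already reduced. Otherwise,
apply Claim \ref{vacate} to $S_0$ with $d=K$, and move $S_1$, machine by
machine, to the $K$ emptied machines. For each $1\leq g<h$, move
$S_{g+1}$, machine by machine, to the class $c=M_g$ running at speed
$v_c$, and then apply Claim \ref{vacate} to this class with $d=D$. In
each move the new speed is at least the old one, so the jobs can keep
their starting times, and none of them completes later. Each job takes
part in at most one application of the claim, and the two bounds follow.
\end{proof}

\subsection{The mixed-integer linear program}

For a job $j$, a class $c$ and a bin type $\beta$, we say that $j$
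{\it fits} $(c,\beta)$ if $r_j\leq a_\beta$ and
$$\frac{p_j}{v_c}\leq
\begin{cases}
b_\beta-a_\beta & \mbox{if $\beta$ is private,}\\
\del(b_\beta-a_\beta) & \mbox{if $\beta$ is shared.}
\end{cases}$$
The fraction of the bin that $j$ takes up is $\lambda_{jc\beta}=1$ if
$\beta$ is private, and
$\lambda_{jc\beta}=\frac{p_j}{v_c(b_\beta-a_\beta)}\leq\del$ if $\beta$
is shared. The program $\Pi$ has a variable $z_{c\beta}\geq0$ for the
number of bins of type $\beta$ on the machines of class $c$. Whenever $j$
fits $(c,\beta)$, it also has a variable $x_{jc\beta}\geq0$ for the part
of $j$ that is assigned to these bins.
\begin{align}
\min\quad & \sum_{j,c,\beta}w_j\,b_\beta\,x_{jc\beta} \nonumber\\
\mbox{s.t.}\quad
& \sum_{c,\beta}x_{jc\beta}=1
  && \mbox{for every job $j$,} \label{assign}\\
& \sum_{j}\lambda_{jc\beta}\,x_{jc\beta}\leq z_{c\beta}
  && \mbox{for every class $c$ and type $\beta$,} \label{load}\\
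& \sum_{\beta\,:\,a_\beta\leq\tau<b_\beta}z_{c\beta}\leq m_c
  && \mbox{for every class $c$ and $\tau\in G$,} \label{overlap}\\
& z_{c\beta}\in\{0,1\}
  && \mbox{for every class $c\subseteq M_0$ and type $\beta$.}
  \label{binary}
\end{align}
Let $Z^*$ be the optimal value of $\Pi$. We first bound $Z^*$, and then
convert a solution of $\Pi$ into a schedule.

\begin{lemma}\label{relax}
The program $\Pi$ is feasible, and $Z^*\leq(1+5\del)(1+4\del)V$.
\end{lemma}

\begin{proof}
Take the schedule of Lemma \ref{reduced}. Its completion times $C_j$ lie
in $[1,3H]$. Fix a machine, and for $T\in\T$ let $J_T$ be the set of its
jobs with $T\leq C_j<(1+\del)T$. We construct bins for each non-empty set
$J_T$. Let $u$ be the first starting time and $e$ the last completion
time in $J_T$. Call a job of $J_T$ {\it short} if its processing time is
at most $\del^3T$, and {\it long} otherwise. The short jobs run within
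$[T-\del^3T,(1+\del)T)$, so their total processing time $P$ is at most
$2\del T$. All jobs of $J_T$ but the first run within $[T,(1+\del)T)$, so
at most $k^2$ jobs are long.

Lay out the following bins back to back, ending at time $e+3\del T$.
First comes a private bin for each long job, in the original order, whose
length is the processing time of that job. Then comes one shared bin of
length $P$ (possibly zero) for all the short jobs. The total length is at
most $e-u$, so the first bin starts no earlier than $u+3\del T$. No bin
starts before the release date of one of its jobs. Indeed, the shared bin
starts at time $e+3\del T-P\geq e$. If a long job originally started at
time $t$, then this job and the long jobs of $J_T$ after it take at most
$e-t$ time, so its bin starts no earlier than $t+3\del T-P\geq t$.

Now lengthen the shared bin by $\del^2T$, so that each short job takes up
at most a $\del$ fraction of it. Then round the start of the first bin,
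and the length of every bin, up to multiples of $\del^4T$, keeping the
bins back to back. Endpoints move only to the right, and by at most
$\del^2T+(k^2+2)\del^4T\leq3\del^2T$. Hence the bins of $J_T$ lie within
$$\bigl[\,u+3\del T,\ e+3\del(1+\del)T\,\bigr).$$
A later set $J_{T'}$ on this machine has $T'\geq(1+\del)T$, and its first
starting time is at least $e$. So all the bins on the machine are
disjoint. Moreover, the bins of $J_T$ end by time
$(1+\del)(1+3\del)T\leq(1+5\del)T\leq 2T$. Thus their endpoints belong to
$G$, and the bin of each job $j$ ends by time $(1+5\del)C_j$.

Do this on all the machines. Let $z_{c\beta}$ count the bins of type
$\beta$ in class $c$. Let $x_{jc\beta}=1$ if the bin of $j$ has class $c$
and type $\beta$, and $x_{jc\beta}=0$ otherwise. Every job fits its bin
and no bin is overfull, which gives (\ref{assign}) and (\ref{load}). The
bins on a machine are disjoint and at most $m_c$ machines of class $c$
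are used, which gives (\ref{overlap}) and (\ref{binary}). The objective
value is at most $(1+5\del)\sum_jw_jC_j\leq(1+5\del)(1+4\del)V$.
\end{proof}

\begin{lemma}\label{round}
Given an optimal solution $(x,z)$ of $\Pi$, a schedule with makespan at
most $8H$ and cost at most $(1+\del)Z^*$ can be found in time polynomial
in $N$ and $k$.
\end{lemma}

\begin{proof}
{\it Placing the bins.} Open $\lceil z_{c\beta}\rceil$ bins of type
$\beta$ for class $c$. By (\ref{overlap}) and (\ref{binary}), a point of
$G$ lies in at most one bin of $c$ if $c\subseteq M_0$, and in at most
$m_c+D=K$ bins of $c$ otherwise. In both cases the bound is the number of
machines in $c$. Go over the bins of $c$ by non-decreasing left endpoint,
and put each of them on a machine of $c$ where it meets no earlier bin.
Such a machine exists, because the earlier bins that meet the current bin
all contain its left endpoint, which is a point of $G$.

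{\it Assigning the jobs.} This step is the rounding of \cite{ST93}. For
an open bin $B$ of class $c$ and type $\beta$, let
$y_{jB}=x_{jc\beta}/\lceil z_{c\beta}\rceil$ and
$\lambda_{jB}=\lambda_{jc\beta}$. By (\ref{assign}) and (\ref{load}), we
have $\sum_By_{jB}=1$ for every job, and $\sum_j\lambda_{jB}y_{jB}\leq1$
for every bin. For each bin $B$, list the jobs with $y_{jB}>0$ by
non-increasing $\lambda_{jB}$. Cut the sequence of their amounts $y_{jB}$
into consecutive {\it portions} of total amount $1$, where the last
portion may be smaller, and a job may be split between two portions. Join
$j$ to each portion of $B$ that holds a positive amount of $j$, by an
edge of cost $w_jb_\beta$. The amounts form a fractional matching between
jobs and portions, which covers every job completely and has cost $Z^*$.
The bipartite matching polytope is integral, so there is a matching that
covers all the jobs and has cost at most $Z^*$. Compute such a matching,
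and assign each job to the bin of its portion. Every job fits the bin to
which it is assigned.

A private bin has $\sum_jy_{jB}\leq1$, so it has at most one portion and
receives at most one job. In a shared bin, a job matched to the first
portion has $\lambda_{jB}\leq\del$. For a job matched to any other
portion, $\lambda_{jB}$ is at most the average of the $\lambda$-values in
the preceding portion, weighted by their amounts. These preceding
portions have total amount $1$ each, so the averages add up to at most
$\sum_j\lambda_{jB}y_{jB}\leq1$. Hence the jobs in any bin of type
$\beta$ need at most $(1+\del)(b_\beta-a_\beta)$ time at speed $v_c$, and
they need no more at the true speed of the machine.

{\it Stretching time.} Run the jobs of each bin $[a,b)$ on its machine,
one after another, within $[(1+\del)a,(1+\del)b)$. These intervals are
disjoint on every machine, and the jobs are released by time $a$. The
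cost is at most $1+\del$ times the cost of the matching, and the makespan
is at most $(1+\del)\cdot6H\leq8H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The size of $\Pi$ is polynomial in $N$ and $k$, and it has
$|M_0|\cdot D\leq k^2D^2=O(k^{26})$ binary variables. We try all their
values, solve the remaining linear program for each choice, and keep the
best solution. This solves $\Pi$ in time $2^{O(k^{26})}\cdot N^{O(1)}$.
By Lemmas \ref{relax} and \ref{round}, we obtain a schedule with makespan
at most $8H$ and cost at most
$(1+\del)(1+5\del)(1+4\del)V\leq(1+11\del)V$.
\end{proof}

This also completes the proof of Theorem \ref{main}.

\begin{remark}
We used the speeds only through the fact that no job takes longer on a
machine of smaller index. Theorem \ref{main} therefore holds for
arbitrary processing times $p_{ij}$ that satisfy
$0<p_{1j}\leq p_{2j}\leq\cdots\leq p_{mj}$ for every job $j$. In the
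proof, replace $p_j/s_i$ by $p_{ij}$, and replace $p_j/v_c$ by the
processing time of $j$ on the last machine of class $c$.
\end{remark}

\end{document}
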